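\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\cid}{\stackrel{d}{\longrightarrow}}
\newcommand{\eind}{\stackrel{d}{=}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\title{On excursions of continuous time random walks\\ and a converse to the arcsine law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the intervals on which a continuous time random walk keeps its sign. No moment or symmetry
condition is imposed, and a jump may depend arbitrarily on the waiting time before it. We prove that
the longest of these intervals has the Brownian limit law if and only if the jumps obey the central
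limit theorem and the waiting times are relatively stable. The same condition is necessary and
sufficient for the arcsine law of the last change of sign. The corresponding statements are proved for
regularly varying waiting times with infinite mean. We also show that Brownian motion is extremal:
for every walk, the mean time of the last change of sign before an exponential time is less than half
the mean of that time, and the bound is approached only in the Brownian limit.
\end{abstract}

\section{Introduction}

A continuous time random walk (CTRW) moves by independent jumps, made at the epochs of a renewal
process. Let $(X_n,Y_n)$, $n\geq1$, be iid copies of a pair $(X,Y)$ with values in
$\mathbb R\times(0,\infty)$, and put
\[
S_n=\sum_{i=1}^nX_i,\qquad T_n=\sum_{i=1}^nY_i,\qquad N(t)=\max\{n:T_n\leq t\},\qquad Z(t)=S_{N(t)}.
\]
The joint law of the jump $X$ and the waiting time $Y$ is arbitrary. For $Y=1$ one gets an ordinary
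random walk. Write $\sigma(x)=1$ for $x>0$ and $\sigma(x)=-1$ for $x\leq0$. The \emph{excursions} of
$Z$ are the gaps of the set
\[
\cC=\{0\}\cup\{T_n:\ n\geq 1,\ \sigma(S_n)\neq\sigma(S_{n-1})\}.
\]

For the simple symmetric random walk, Cs\'aki and Hu~\cite{CH} showed that the ranked excursion lengths
behave asymptotically like those of Brownian motion, whose law is Poisson--Dirichlet~\cite{PY}. Basrak
and \v Spoljari\'c~\cite{BS} extended this to the CTRW with Rademacher jumps and independent waiting
times of finite mean. In particular, they found the limit law of the longest completed excursion. Our
aim is to determine exactly which walks obey these limit laws.

When the excursion lengths are iid, such questions belong to renewal theory, see
Lamperti~\cite{Lam}, Basrak~\cite{Bas} and Godr\`eche et al.~\cite{GMS}. For general jumps, however,
$\cC$ is not a renewal set, since each excursion starts from the overshoot left by the previous one
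(cf.\ Mijatovi\'c and Vysotsky~\cite{MV}). Nor is it clear in advance that signs can detect the tails of
the jumps. The arcsine laws for the time spent positive and for the time of the maximum hold under
Spitzer's condition~\cite{Spi}, hence for every nondegenerate symmetric random walk. The ranked ages of
records have the Brownian limit for all symmetric continuous jump laws, see Szab\'o and
Vet\H o~\cite{SV}.

We show that excursions behave in the opposite way. The Brownian limit law for the longest excursion
alone forces the jumps to be centred and attracted to the normal law, and the waiting times to be
relatively stable. So does L\'evy's remaining arcsine law, the one for the last change of sign, and even
the convergence of its first moment. If the waiting times are regularly varying with index
$\alpha\in(0,1)$, the limit laws of the $\alpha/2$--stable regenerative set are likewise equivalent to
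the central limit theorem for the jumps. To our knowledge, the converse is new already for ordinary
symmetric random walks. The closest earlier results that we know deduce attraction to a stable law from
the occupation time of a bounded set. They are due to Kesten~\cite{Kes} in the symmetric case and to
Bingham and Hawkes~\cite{BH} in the completely asymmetric case. In spirit, one may also compare the
characterization of the normal domain of attraction by the Student statistic in~\cite{GGM}.

The proofs compare changes of sign with ladder epochs. The comparison is an exact identity, whose
remainder is a nonnegative overshoot term. It refines the observation that geometric sums are ``new
worse than used'', see Brown~\cite{Bro}. The main work is to show that the remainder can vanish only in
the Brownian limit, and that the law of the longest excursion makes it vanish. We do not attempt to
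classify the limits which arise from non-Gaussian jumps.

Section~\ref{s:pre} collects the tools from fluctuation theory and an estimate which controls the
dependence between $X$ and $Y$. Section~\ref{s:exp} contains the identity, the analysis of its remainder
and the universal inequality, with a consequence for L\'evy processes. The main result is
Theorem~\ref{t:main} in section~\ref{s:exc}, where we also give a pathwise bound for symmetric jumps.

\section{Preliminaries}\label{s:pre}

By $e_\lambda,e'_\mu$ and $\zeta$ we denote exponential variables with rates $\lambda,\mu$ and $1$,
independent of everything else, and $B$ is a standard Brownian motion. Let $\tau^+_j$ and $\tau^-_j$,
$j\geq0$, be the strict ascending and the weak descending ladder epochs of $(S_n)$, with
$\tau_0^\pm=0$. With the convention $T_\infty=\infty$, put
\[
\Phi(\lambda)=1-Ee^{-\lambda Y},\qquad
\kappa_\pm(\lambda)=1-E\exp(-\lambda T_{\tau_1^\pm}),\qquad\lambda>0 .
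\]
These are Bernstein functions. We shall use the following standard facts.
\begin{enumerate}[(F1)]
\item A sequence of Bernstein functions with $f_k(1)=1$ has a subsequence which converges locally
uniformly on $(0,\infty)$, together with the derivatives, to a positive Bernstein function $f$. If
$f'(1)=0$ then $f\equiv1$, and if $f'(1)=1$ then $f(z)\equiv z$. See \cite[Chapter 3]{SSV}.
\item For L\'evy processes, and for partial sum processes of rowwise iid arrays, convergence in
distribution at time $1$ implies convergence in the $J_1$ topology to a L\'evy process~\cite{Sko}.
\item If $\xi$ is a L\'evy process, then
$E\sup_{u\leq\zeta}\xi_u=E(\xi_\zeta^+/\zeta)$. If $\xi$ has no positive jumps, this supremum is either
a.s.\ zero or exponentially distributed, with the rate $\theta>0$ which solves
$\log Ee^{\theta\xi_1}=1$. See \cite[Chapters VI and VII]{Ber}.
\end{enumerate}

Fix $\lambda>0$. Since
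\[
P\big(N(e_\lambda)=n,\ (X_i,Y_i)_{i\leq n}\in\cdot\,\big)
=\Phi(\lambda)\,E\big[e^{-\lambda T_n};\,(X_i,Y_i)_{i\leq n}\in\cdot\,\big],
\]
the positions of $Z$ up to time $e_\lambda$ are those of a random walk, with steps tilted by
$e^{-\lambda Y}$, stopped at an independent geometric time. Put $U=Z(e_\lambda)$. Let $M=M_\lambda$ and
$I=I_\lambda$ be \emph{independent} variables distributed as $\max_{[0,e_\lambda]}Z$ and
$-\min_{[0,e_\lambda]}Z$. The Wiener--Hopf factorization of the tilted walk
(\cite[Chapters XII and XVIII]{Fel}, \cite{GP}) gives $\kappa_+\kappa_-=\Phi$ and
\begin{equation}\label{e:WH}
\Big(\max_{[0,e_\lambda]}Z,\ \max_{[0,e_\lambda]}Z-U\Big)\eind(M,I)\eind
\Big(U-\min_{[0,e_\lambda]}Z,\ -\min_{[0,e_\lambda]}Z\Big).
\end{equation}
In particular $U\eind M-I$. Splitting at the last ladder epoch before $e_\lambda$, we have
\[
P(M_\lambda\in\cdot)=\kappa_+(\lambda)\sum_{j\geq0}
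E\big[\exp(-\lambda T_{\tau_j^+});\,S_{\tau_j^+}\in\cdot\,\big],
\]
and similarly for $I_\lambda$. Hence, for $\mu\leq\lambda$,
\begin{equation}\label{e:dom}
P(M_\mu\in\cdot)\geq\frac{\kappa_+(\mu)}{\kappa_+(\lambda)}P(M_\lambda\in\cdot),\qquad
P(I_\mu\in\cdot)\geq\frac{\kappa_-(\mu)}{\kappa_-(\lambda)}P(I_\lambda\in\cdot).
\end{equation}

It is convenient to run the tilted walk in Poisson time. Let $(A_u,D_u)_{u\geq0}$ be the compound
Poisson process with L\'evy measure
\[
\Pi(dx,dy)=\Phi(\lambda)^{-1}e^{-y}\,P(X\in dx,\ \lambda Y\in dy),
\]
and let $\nu$ be the first marginal of $\Pi$. The successive positions of $A$ up to time $\zeta$ have
the same law as those of $Z$ up to time $e_\lambda$. Put
\[
\beta=\int y\,d\Pi=\frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)}.
\]
From $\int(e^y-1)\,d\Pi=1$ we get $0<\beta<1$ and
\begin{equation}\label{e:var}
\int y^2\,d\Pi\leq2(1-\beta).
\end{equation}
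Let $X^*$ be independent of all other variables, with law $\beta^{-1}\int y\,\Pi(\cdot,dy)$, and set
\[
p=p(\lambda)=P(U>0),\qquad q=1-p,\qquad p^*=P(U+X^*>0).
\]
For bounded measurable $f$, the Mecke formula gives $E[D_uf(A_u)]=\beta u\,Ef(A_u+X^*)$. Moreover
$E(D_u/u)^2\leq1+2/u$ by \eqref{e:var}. Thus $W=D_\zeta/(\beta\zeta)$ satisfies
\begin{equation}\label{e:W}
Ef(U+X^*)=E[Wf(A_\zeta)],\qquad E(\beta W)^{3/2}\leq E(1+2/\zeta)^{3/4}<\infty .
\end{equation}

Because of the dependence between $X$ and $Y$, the numbers $p$ and $p^*$ need not be close. The next
lemma bounds their difference in terms of $\beta$.

\begin{lemma}\label{l:dep}
We always have $\beta\big(1+(p-p^*)^2\big)<1$. If the left hand side tends to $1$ along a sequence of
walks and rates, then $\beta\to1$ and $p-p^*\to0$.
\end{lemma}

\begin{proof}
Put $\delta=|p-p^*|$. Apply \eqref{e:W} to the indicators of $(0,\infty)$ and $(-\infty,0]$, and (F3)
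to the process $\beta u-D_u$. This gives
\[
\beta\delta\leq E\frac{(\beta\zeta-D_\zeta)^+}{\zeta}=\frac1\theta,
\qquad\text{where}\quad\int\big(e^{-\theta y}-1+\theta y\big)\,d\Pi=1 .
\]
For $u\geq0$ we have $e^{-u}-1+u\leq u\chi(u)$ with $\chi(u)=3u/(6+2u)$. Indeed, the function
$6-4u+u^2-(6+2u)e^{-u}$ is convex on $[0,\infty)$ and vanishes at $0$ together with its derivative.
Since $\chi$ is concave and increasing, Jensen's inequality for the probability measure
$\beta^{-1}y\,d\Pi$ and \eqref{e:var} show that $d=1/(\beta\theta)$ satisfies
$d\leq\chi\big(2(1-\beta)/(\beta^2d)\big)$. This is equivalent to $\beta^2d^2\leq(1-\beta)(1-2d/3)$.
As $\delta\leq d$,
\begin{equation}\label{e:K}
\beta^2\delta^2\leq(1-\beta)(1-2\delta/3).
\end{equation}

Consider the compact set of all $(\beta,\delta)\in[0,1]^2$ which satisfy \eqref{e:K}. It suffices to
show that $\beta(1+\delta^2)<1$ on this set, except at $(1,0)$. If $\beta=1$, then $\delta=0$. Suppose
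that $\beta<1$ and $\beta\delta^2\geq1-\beta$. Then $\delta>0$, and \eqref{e:K} gives
$1-\beta\geq2\delta/3$. On the other hand $1-\beta\leq\delta^2/(1+\delta^2)\leq\delta/2$, which is a
contradiction.
\end{proof}

Finally we introduce the statistics of interest and their limits. Let $g(t)=\max(\cC\cap[0,t])$, and let
$V_1(t)\geq V_2(t)\geq\cdots$ be the lengths of the components of $[0,t]\setminus\cC$, completed by
zeros. Then $L(t)=V_1(g(t))$ is the length of the longest excursion completed by time $t$.

For $\gamma\in(0,1)$, let $\cR_\gamma$ be the closed range of a $\gamma$--stable subordinator, and let
$g^\gamma$, $V_j^\gamma$, $L^\gamma$ be the same functionals of $\cR_\gamma$ at time $1$. The set
$\cR_{1/2}$ is distributed as the zero set of $B$. The variable $g^\gamma$ has the
Beta$(\gamma,1-\gamma)$ law, and $(V_j^\gamma)_j$ has the Poisson--Dirichlet law
$\mathrm{PD}(\gamma,0)$. The gaps $(a,b)$ of $\cR_\gamma$ have a mean measure $\Lambda$ with density
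proportional to $a^{\gamma-1}(b-a)^{-\gamma-1}$, and
\begin{equation}\label{e:stable}
P\big(\cR_\gamma\cap(e_1,e_1+e'_\eps]\neq\emptyset\big)=\frac{1-\eps^\gamma}{1-\eps},\qquad0<\eps<1 .
\end{equation}
For these facts we refer to \cite[Chapter III]{Ber} and \cite{PY}.

\section{Changes of sign at exponential times}\label{s:exp}

Our basic object is the probability of a change of sign in a random window,
\[
H(\lambda,\mu)=P\big(\cC\cap(e_\lambda,e_\lambda+e'_\mu]\neq\emptyset\big).
\]
Given $e_\lambda+e'_\lambda=t$, the variable $e_\lambda$ is uniform on $[0,t]$. Therefore
\begin{equation}\label{e:Hg}
H(\lambda,\lambda)=\lambda^2\int_0^\infty e^{-\lambda t}Eg(t)\,dt=\lambda\,Eg(e_\lambda).
\end{equation}

Realize $M$ as the maximum of one copy of $(Z(t))_{t\leq e_\lambda}$, and $-I$ as the minimum of a
second, independent copy. On $\{M>I\}$, let $O_+$ be the overshoot of the first copy when it first
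enters $(I,\infty)$. On $\{M\leq I\}$, let $O_-\geq0$ be the overshoot of the second copy when it first
enters $(-\infty,-M]$. These two events have probabilities $p$ and $q$. By the strong Markov property
and the lack of memory of $e_\lambda$,
\begin{equation}\label{e:over}
M-I=O_++M'\ \text{ on }\{M>I\},\qquad I-M=O_-+I'\ \text{ on }\{M\leq I\},
\end{equation}
where, conditionally on the respective event, $M'\eind M$ is independent of $O_+$ and $I'\eind I$ is
independent of $O_-$. Taking $U$ and $X^*$ independent of both copies, define
\[
\Delta_+=P(M>I,\ -O_+<U+X^*\leq0),\qquad\Delta_-=P(M\leq I,\ 0<U+X^*\leq O_-).
\]
The quantities $\beta,p,q,p^*,\Delta_\pm$ always refer to the rate $\lambda$.

\begin{thm}\label{t:id}
For every CTRW and every $\lambda>0$,
\begin{gather}
H(\lambda,\lambda)=\frac\beta2\Big[1+(p-p^*)^2-(p+p^*-1)^2\Big]-\beta(\Delta_++\Delta_-),\label{e:id}\\
\frac{\lambda\kappa_+'(\lambda)}{\kappa_+(\lambda)}=\beta p^*,\qquad
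\frac{\lambda\kappa_-'(\lambda)}{\kappa_-(\lambda)}=\beta(1-p^*).\label{e:der}
\end{gather}
Moreover, for $0<\eps<1$ and $r_\pm=\kappa_\pm(\eps\lambda)/\kappa_\pm(\lambda)$,
\begin{equation}\label{e:two}
1-(1-\eps)H(\lambda,\eps\lambda)\geq pr_-+qr_++(1-\eps)\beta\,(\Delta_+r_-+\Delta_-r_+).
\end{equation}
\end{thm}

\begin{proof}
Let $\mu=\eps\lambda$ with $0<\eps\leq1$, and call $(e_\lambda,e_\lambda+e'_\mu]$ the window. Given the
steps completed by time $e_\lambda$, the next jump occurs in the window and has size in $dx$ with
probability
\[
\pi(dx)=\frac1{\Phi(\lambda)}\,E\Big[\int_0^Y\lambda e^{-\lambda u-\mu(Y-u)}\,du;\ X\in dx\Big].
\]
After that jump the walk starts afresh, and the remaining length of the window is exponential with rate
$\mu$. Note that $\pi\geq\beta P(X^*\in\cdot)$, with equality if $\eps=1$. The total mass of $\pi$ is the
probability of a renewal in the window. It equals
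\begin{equation}\label{e:mass}
\frac{1-\Phi(\eps\lambda)/\Phi(\lambda)}{1-\eps}\quad(\eps<1),\qquad
\frac{\lambda\Phi'(\lambda)}{\Phi(\lambda)}\quad(\eps=1).
\end{equation}
This computation is valid for any renewal process, terminating or not.

Put
\[
f_+(z)=\int P(z+x\leq I_\mu)\,\pi(dx),\qquad f_-(z)=\int P(z<x+M_\mu)\,\pi(dx).
\]
Then $H(\lambda,\mu)=E[f_+(U);U>0]+E[f_-(-U);U\leq0]$. By \eqref{e:over} this becomes
\begin{equation}\label{e:dec}
H(\lambda,\mu)=p\,Ef_+(M)+q\,Ef_-(I)-R_+-R_-,
\end{equation}
where, with $I_\mu$ and $M_\mu$ independent of the other variables,
\begin{align*}
R_+&=\int P\big(M>I,\ -O_+<M'-I_\mu+x\leq0\big)\,\pi(dx),\\
R_-&=\int P\big(M\leq I,\ 0<M_\mu-I'+x\leq O_-\big)\,\pi(dx).
\end{align*}
By \eqref{e:WH}, the height of $Z(e_\lambda)$ above the past minimum is distributed as $M$. So
$Ef_+(M)$ is the probability that one of the times $T_{\tau_j^-}$ falls in the window. It is therefore
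given by \eqref{e:mass} with $\kappa_-$ in place of $\Phi$. In the same way, $Ef_-(I)$ is given by
\eqref{e:mass} with $\kappa_+$ in place of $\Phi$.

If $\eps=1$, the definitions give $Ef_+(M)=\beta(1-p^*)$, $Ef_-(I)=\beta p^*$ and
$R_\pm=\beta\Delta_\pm$. This proves \eqref{e:der}. It also proves \eqref{e:id}, because
$p(1-p^*)+qp^*$ is one half of the square bracket there.

If $\eps<1$, then $(1-\eps)Ef_+(M)=1-r_-$ and $(1-\eps)Ef_-(I)=1-r_+$. From \eqref{e:dom} and the lower
bound on $\pi$ we get $R_\pm\geq\beta r_\mp\Delta_\pm$. Inserting this in \eqref{e:dec} gives
\eqref{e:two}.
\end{proof}

\subsection{Negligible overshoots}

We now show that the remainders $\Delta_\pm$ are small only for walks which are close to Brownian
motion. No spatial scale is given in advance, so one has to be found in the proof. In the next theorem
the law of $(X,Y)$ may depend on $k$. All quantities are evaluated at $\lambda=\lambda_k$, and the index
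$k$ is mostly suppressed.

\begin{thm}\label{t:rig}
Consider a sequence of CTRWs and rates $\lambda_k>0$. Suppose that, for some $\alpha\in(0,1]$,
\begin{equation}\label{e:hyp}
\frac{\Phi(z\lambda_k)}{\Phi(\lambda_k)}\to z^\alpha\ \text{ for all }z>0,\qquad p^*\to\frac12,\qquad
\Delta_++\Delta_-\to0 .
\end{equation}
Then $p\to1/2$, and there are constants $b_k>0$ such that
\begin{equation}\label{e:con}
Z(e_{\lambda_k})/b_k\cid B_\zeta\qquad\text{and}\qquad
S_{\lfloor1/\Phi(\lambda_k)\rfloor}/b_k\cid B_1 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: removing $X^*$.} By (F1), $\beta\to\alpha$. The Laplace exponent of $D$ is
$\Phi((1+\theta)\lambda_k)/\Phi(\lambda_k)-1$, and it tends to the unbounded function
$(1+\theta)^\alpha-1$. So $W$ converges in distribution to a strictly positive variable. It is also
bounded in $L^{3/2}$. By \eqref{e:W}, for measurable $f_k$ with values in $[0,1]$ and along any
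subsequence,
\[
Ef_k(U+X^*)\to0\quad\Longleftrightarrow\quad Ef_k(U)\to0 .
\]
Consequently there is $c>0$ such that $p,q\geq2c$ for large $k$, and
\[
\Delta^0_+:=P(M>I,\,-O_+<U\leq0)\to0,\qquad\Delta^0_-:=P(M\leq I,\,0<U\leq O_-)\to0 .
\]

\emph{Step 2: large jumps produce overshoots.} For $x\geq0$ put
\[
h_+(x)=P(M\leq I\leq x),\qquad h_-(x)=P(I<M\leq x).
\]
We claim that for $x>0$
\begin{equation}\label{e:jump}
\nu(3x,\infty)\,h_+(x)^3\leq\Delta_+^0,\qquad\nu(-\infty,-3x)\,h_-(x)^3\leq\Delta_-^0 .
\end{equation}
Fix a level $y\in[0,x]$. Suppose that $A$ has not yet exceeded $y$, is at a position at least $-x$, and
makes a jump larger than $3x$. Then it passes $y$ with an overshoot larger than $x$. This can happen only
once. By the compensation formula and \eqref{e:WH}, it happens before time $\zeta$ with probability
\[
\nu(3x,\infty)\,P\Big(\max_{[0,\zeta]}A\leq y,\ A_\zeta\geq-x\Big)
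\geq\nu(3x,\infty)\,P(M\leq y)\,P(I\leq x).
\]
Integrating $y$ over $[0,x]$ against the law of $I$ gives
$P(M>I,\,O_+>x)\geq\nu(3x,\infty)h_+(x)^2$. Since $P(-x\leq U\leq0)\geq h_+(x)$, the first inequality
in \eqref{e:jump} follows. In the same way, $A$ enters $(-\infty,-y]$ before $\zeta$ with an overshoot
larger than $x$ with probability at least $\nu(-\infty,-3x)P(I<y)P(M\leq x)$. Integrating against the law
of $M$ and using $P(0<U\leq x)\geq h_-(x)$ gives the second inequality.

\emph{Step 3: the scale.} The functions $h_\pm$ are nondecreasing and right-continuous, with
$h_-(0)=0$ and $h_\pm(\infty)\geq2c$. Thus
\[
b=\min\{x\geq0:\ h_+(x)\geq c,\ h_-(x)\geq c\}\in(0,\infty).
\]
By \eqref{e:jump}, $\nu(|x|>3b)\to0$, so the probability that $A$ has a jump of modulus larger than $3b$
before $\zeta$ tends to $0$. Without such jumps, $A$ can exceed $4jb$ only by making $j$ successive rises
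of more than $b$. Since $P(M\leq b)\geq c$, the strong Markov property gives
$P(M>4jb)\leq(1-c)^j+o(1)$. The same bound holds for $I$. Hence $M/b$, $I/b$ and $U/b$ are tight. On the
other hand, one of the numbers $h_\pm(b/2)$ is less than $c$, so
\begin{equation}\label{e:nondeg}
P\big(\max(M,I)>b/2\big)\geq c .
\end{equation}

Take any subsequence along which $U/b$ converges in distribution. The characteristic function of $U/b$
is $1/(1+\psi_k)$, where $\psi_k$ is the characteristic exponent of $A/b$. The law of $U/b$ is infinitely
divisible, so the limiting characteristic function has no zeros. Therefore $\psi_k$ converges to a
continuous function, and $A/b\cid\xi$ for a L\'evy process $\xi$, by (F2). It follows that
$(M,I)/b\cid(\bar M,\bar I)$, where $\bar M$ and $\bar I$ are independent and distributed as
$\sup_{[0,\zeta]}\xi$ and $-\inf_{[0,\zeta]}\xi$. By \eqref{e:nondeg}, $\xi$ is not identically zero.

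\emph{Step 4: the limit.} If $\xi$ has positive jumps, then $\liminf\nu(3xb,\infty)>0$ for small $x>0$,
and \eqref{e:jump} gives $h_+(xb)\to0$. Likewise, if $\xi$ has negative jumps, then $h_-(xb)\to0$ for
small $x>0$. But
\[
\liminf\big(h_+(xb)+h_-(xb)\big)=\liminf P(M\leq xb)P(I\leq xb)\geq P(\bar M<x)P(\bar I<x),
\]
and this is positive because $\zeta$ can be arbitrarily small. So $\xi$ does not have jumps of both
signs.

Suppose that $\xi$ has no positive jumps, and apply (F3). If $\bar M$ is exponential, then
$\liminf h_-(xb)\geq P(\bar I<\bar M<x)>0$. If $\bar M=0$, then
$h_-(xb)\geq p-P(M>xb)\geq2c-o(1)$. In both cases $\xi$ has no negative jumps either. The same argument
works with the signs exchanged. Thus $\xi_u=sB_u+mu$ for some $(s,m)\neq(0,0)$.

In particular $\nu(|x|>\eta b)\to0$ for each $\eta>0$. By the Cauchy--Schwarz inequality and
\eqref{e:var},
\[
\beta P(|X^*|>\eta b)\leq\big(2\nu(|x|>\eta b)\big)^{1/2}\to0 .
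\]
As $\xi_\zeta$ has no atom at $0$, both $p$ and $p^*$ tend to $P(\xi_\zeta>0)$. This probability is
therefore $1/2$, which forces $m=0$.

Every subsequence contains one of the kind just considered. So $p\to1/2$ and $A/b_k\cid B$ along the
whole sequence, where $b_k$ is a median of $|A_1|$ divided by the median of $|B_1|$. This gives the first
part of \eqref{e:con}.

\emph{Step 5: removing the tilt.} Let $A'$ be a compound Poisson process, independent of $A$, with L\'evy
measure $\nu'=\int(e^y-1)\,\Pi(\cdot,dy)$. This measure has mass $1$, and for $\eta,K>0$
\[
\nu'(|x|>\eta b_k)\leq e^K\nu(|x|>\eta b_k)+\frac{P(\lambda_kY>K)}{\Phi(\lambda_k)}
\leq o(1)+2\,\frac{\Phi(\lambda_k/K)}{\Phi(\lambda_k)} .
\]
The right hand side tends to $2K^{-\alpha}$, and $K$ is arbitrary. So $A'/b_k\to0$ locally uniformly in
probability, and $(A+A')/b_k\cid B$. Now $A+A'$ is distributed as the walk $(S_n)$ run by an independent
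Poisson process of rate $1/\Phi(\lambda_k)$. This rate tends to infinity, because
$\exp(-1/\Phi(\lambda_k))\leq P(A_1=0)\to0$. The time of the Poisson arrival number
$\lfloor1/\Phi(\lambda_k)\rfloor$ therefore tends to $1$ in probability, and the second part of
\eqref{e:con} follows.
\end{proof}

\subsection{A universal inequality}

For Brownian motion, the mean of the last zero before $e_\lambda$ is $1/(2\lambda)$. No walk reaches this
value.

\begin{thm}\label{t:ineq}
For every CTRW and every $\lambda>0$,
\[
Eg(e_\lambda)<\frac1{2\lambda}.
\]
If $\lambda_kEg(e_{\lambda_k})\to1/2$ along a sequence of CTRWs and rates, then \eqref{e:hyp} holds with
$\alpha=1$, and hence so does \eqref{e:con}.
\end{thm}

\begin{proof}
The inequality follows from \eqref{e:Hg}, \eqref{e:id} and Lemma~\ref{l:dep}. If $1/2$ is approached,
the same three statements give $\beta\to1$, $p-p^*\to0$, $p+p^*\to1$ and $\Delta_\pm\to0$. By (F1),
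$\beta\to1$ implies $\Phi(z\lambda_k)/\Phi(\lambda_k)\to z$.
\end{proof}

For a real L\'evy process $\xi$, define the last change of sign $g_\xi(t)$ as the smallest $s\in[0,t]$
such that $\sigma(\xi)$ is almost everywhere constant on $(s,t)$.

\begin{cor}
For every L\'evy process $\xi$ and every $\lambda>0$ we have $Eg_\xi(e_\lambda)\leq1/(2\lambda)$.
Equality for one value of $\lambda$ holds if and only if $\xi$ is a nonzero multiple of standard
Brownian motion.
\end{cor}

\begin{proof}
Observing $\xi$ at the points of an independent Poisson process of rate $k$ produces a CTRW $Z_k$, with
last change of sign $g_k(t)$. Almost surely, $g_k(t)$ does not exceed the first Poisson point after
$g_\xi(t)$. If $0\leq s<g_\xi(t)$, then both signs occupy positive measure in $(s,t)$, so given $\xi$
we have $g_k(t)>s$ with probability tending to $1$. Hence $g_k(t)\to g_\xi(t)$ in probability, and the
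inequality follows from Theorem~\ref{t:ineq} by dominated convergence.

In the case of equality $\xi$ is not identically zero, and $Z_k(e_\lambda)/b_k\cid B_\zeta$. Since also
$Z_k(e_\lambda)\to\xi(e_\lambda)$ in probability, $\xi(e_\lambda)\eind bB_\zeta$ for some $b>0$. The
characteristic exponent of $\xi$ is then $\lambda b^2\theta^2/2$. The converse follows from L\'evy's
arcsine law.
\end{proof}

\section{Excursions of continuous time random walk}\label{s:exc}

We now fix one walk and let time tend to infinity. Random closed sets are considered in the Fell
topology.

\subsection{The longest excursion and the last change of sign}

\begin{thm}\label{t:main}
Let $\alpha\in(0,1]$ and $\gamma=\alpha/2$. If $\alpha<1$, assume that $P(Y>y)$ is regularly varying
with index $-\alpha$. If $\alpha=1$, assume nothing. Whatever the dependence between $X$ and $Y$, the
following statements are equivalent, the limits in (i)--(iv) being taken as $t\to\infty$.
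\begin{enumerate}[(i)]
\item $L(t)/t\cid L^\gamma$.
\item $V_1(t)/t\cid V_1^\gamma$.
\item $g(t)/t\cid g^\gamma$.
\item $\cC/t\cid\cR_\gamma$.
\item $S_n/a_n\cid B_1$ for some constants $a_n>0$, and $\Phi$ is regularly varying at $0$ with index
$\alpha$.
\end{enumerate}
They imply $(V_j(t)/t)_{j\geq1}\cid\mathrm{PD}(\gamma,0)$. For $\alpha=1$ they are also equivalent to
\begin{enumerate}
\item[(vi)] $\liminf_{t\to\infty}Eg(t)/t\geq1/2$.
\end{enumerate}
\end{thm}

\begin{remark}
Condition (v) involves only the marginal laws of $X$ and $Y$. Its first part says that $EX=0$ and that
$E[X^2;|X|\leq x]$ is eventually positive and slowly varying \cite[XVII.5]{Fel}. Its second part is
automatic if $\alpha<1$. If $\alpha=1$, it says that $E\min(Y,y)$ is slowly varying, that is, $(T_n)$ is
relatively stable. This holds in particular when $EY<\infty$. The sufficiency of (v) is a routine
invariance principle, and the content of the theorem lies in its necessity.
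\end{remark}

The first step is to pass from the longest excursion to the function $H$. Only excursions which take more
than half of the available time are used.

\begin{lemma}\label{l:long}
Each of (i), (ii) and (iii) implies
\begin{equation}\label{e:H}
\limsup_{\lambda\to0}\big[1-(1-\eps)H(\lambda,\eps\lambda)\big]\leq\eps^\gamma+\eps,\qquad0<\eps<1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda_r$ be the mean measure of the gaps $(a,b)$ of $\cC/r$, where $b=\infty$ is allowed. We
claim that, as $r\to\infty$,
\begin{equation}\label{e:gap}
P\big(g(rt)\leq rs\big)=\Lambda_r(a\leq s,\ b>t)\longrightarrow\Lambda(a\leq s,\ b>t),\qquad0<2s<t .
\end{equation}
This is clear under (iii).

Assume (i). At most one gap inside $[0,u]$ is longer than $u/2$, so
\[
P\big(L(ru)>rx\big)=\Lambda_r(b\leq u,\ b-a>x),\qquad x>u/2 .
\]
The same identity holds for $\cR_\gamma$, and $\Lambda$ has a density. Hence the right hand side
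converges to $\Lambda(b\leq u,\,b-a>x)$. Taking differences over rectangles in the coordinates
$(b,b-a)$, we see that $\Lambda_r\to\Lambda$ vaguely on the region $\{0\leq2a<b<\infty\}$. For $K>t$,
the set $\{a\leq s,\ t<b\leq K\}$ is relatively compact in this region and has a $\Lambda$--null
boundary. For the remaining part,
\[
\limsup_{r\to\infty}\Lambda_r(a\leq s,\ b>K)\leq\limsup_{r\to\infty}P\big(L(rK)\leq rs\big)
\leq P(L^\gamma\leq s/K),
\]
which tends to $0$ as $K\to\infty$. This proves \eqref{e:gap}.

Assume (ii). Now we use
\[
P\big(V_1(r(u+x))>rx\big)=\Lambda_r(a<u,\ b-a>x),\qquad0<u<x .
\]
For $s<v<t/2$, this shows that the restrictions of $\Lambda_r$ to $\{a<v,\ t/2<b-a\leq\infty\}$ converge
weakly to the restriction of $\Lambda$. That set contains $\{a\leq s,\ b>t\}$, and \eqref{e:gap} follows
again.

Finally put $r=1/\lambda$, $s=e_1$ and $t=e_1+e'_\eps$ in \eqref{e:gap}. The condition $2s<t$ fails with
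probability less than $\eps$. By dominated convergence and \eqref{e:stable},
$\liminf_{\lambda\to0}H(\lambda,\eps\lambda)\geq(1-\eps^\gamma)/(1-\eps)-\eps$, which gives \eqref{e:H}.
\end{proof}

\begin{lemma}\label{l:main}
Under the assumptions of Theorem~\ref{t:main}, \eqref{e:H} implies (v).
\end{lemma}

\begin{proof}
By \eqref{e:two}, for every $\eps\in(0,1)$,
\begin{equation}\label{e:key}
\limsup_{\lambda\to0}\big[pr_-+qr_++(1-\eps)\beta(\Delta_+r_-+\Delta_-r_+)\big]\leq\eps^\gamma+\eps .
\end{equation}
Call a sequence $\lambda_k\to0$ \emph{regular} if $\kappa_\pm(z\lambda_k)/\kappa_\pm(\lambda_k)\to
z^\gamma$ for all $z>0$ and both signs.

\emph{Step 1: Theorem~\ref{t:rig} applies along regular sequences.} Along such a sequence
$\Phi(z\lambda_k)/\Phi(\lambda_k)\to z^\alpha$, because $\Phi=\kappa_+\kappa_-$. By (F1) and
\eqref{e:der}, $\beta\to\alpha$ and $p^*\to1/2$. Since $r_\pm\to\eps^\gamma$, \eqref{e:key} gives
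\[
(1-\eps)\,\alpha\,\limsup_k(\Delta_++\Delta_-)\leq\eps^{1-\gamma}.
\]
Letting $\eps\to0$ we obtain \eqref{e:hyp}. In particular $p(\lambda_k)\to1/2$.

It now suffices to prove that every sequence $\lambda_k\to0$ is regular. Indeed, $\Phi$ is then
regularly varying with index $\alpha$, and \eqref{e:con}, with $\lambda_n$ chosen so that
$\Phi(\lambda_n)=1/n$, gives the rest of (v).

\emph{Step 2: $p(\lambda)$ stays away from $0$ and $1$ as $\lambda\to0$.} Suppose that $q\to0$ along a
sequence $\lambda_k\to0$. By \eqref{e:W} and H\"older's inequality, $\beta(1-p^*)=O(q^{1/3})\to0$. By
\eqref{e:der} and (F1), $r_-\to1$ for each $\eps$. This contradicts \eqref{e:key} for small $\eps$. The
case $p\to0$ is excluded in the same way. So there is $c>0$ with $c\leq p(\lambda)\leq1-c$ for small
$\lambda$.

\emph{Step 3: subsequential limits.} Let $\lambda_k\to0$ be arbitrary. From
$p(\lambda)=\int_0^\infty\lambda e^{-\lambda t}P(Z(t)>0)\,dt$ we get $|\lambda p'(\lambda)|\leq2$. By (F1)
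and the Arzel\`a--Ascoli theorem, along a subsequence,
\[
z^{-\gamma}\,\frac{\kappa_\pm(z\lambda_k)}{\kappa_\pm(\lambda_k)}\to v_\pm(z),\qquad
p(z\lambda_k)\to\bar p(z)\in[c,1-c],
\]
locally uniformly in $z>0$. The functions $v_\pm$ are continuous and positive, with $v_\pm(1)=1$. We have
to show that they are constant.

The product $v_+v_-$ is the limit of $z^{-\alpha}\Phi(z\lambda_k)/\Phi(\lambda_k)$, and it is
nonincreasing. For $\alpha=1$ this follows from the concavity of $\Phi$, while for $\alpha<1$ the product
equals $1$ by Karamata's theorem. Applying \eqref{e:key} with $\lambda=z\lambda_k$ and $\eps=y/z$ gives
\begin{equation}\label{e:lim}
\bar p(z)\frac{v_-(y)}{v_-(z)}+\big(1-\bar p(z)\big)\frac{v_+(y)}{v_+(z)}\leq1+(y/z)^{1-\gamma},
\qquad0<y<z .
\end{equation}
With $y=1$ we find $v_\pm\geq c/2$ on $[1,\infty)$. Hence $v_\pm\leq2/c$ there, and $v_+v_-$ decreases to
a limit $m>0$.

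\emph{Step 4: $v_\pm$ converge at infinity.} Otherwise, choose a number $v$ strictly between the lower
and the upper limit of $v_+$ at infinity. There are $z_j\to\infty$ with $v_+(z_j)=v$ and
$\bar p(z_j)\to p_0\in[c,1-c]$. Then $v_-(z_j)\to m/v$, and \eqref{e:lim} gives
\[
p_0\,\frac{v\,v_-(y)}{m}+(1-p_0)\frac{v_+(y)}{v}\leq1\qquad\text{for all }y>0 .
\]
For any $w$ close to $1$ we can let $y\to\infty$ through points at which $v_+(y)=vw$. We obtain
$p_0/w+(1-p_0)w\leq1$ for all $w$ in a neighbourhood of $1$. This is impossible, since the left hand side
is strictly convex and equals $1$ at $w=1$. So the limits $v_\pm(\infty)\in(0,\infty)$ exist.

\emph{Step 5: $v_\pm$ are constant.} For fixed $j$, as $k\to\infty$,
\[
\frac{\kappa_\pm(zj\lambda_k)}{\kappa_\pm(j\lambda_k)}\to z^\gamma\,\frac{v_\pm(zj)}{v_\pm(j)}
\]
locally uniformly in $z$. By Step 4, the right hand side tends to $z^\gamma$ as $j\to\infty$. Hence, if
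$k_j$ increases fast enough, the sequence $j\lambda_{k_j}$ tends to $0$, is regular, and satisfies
$p(j\lambda_{k_j})-\bar p(j)\to0$. By Step 1, $\bar p(j)\to1/2$. Letting $z=j\to\infty$ in \eqref{e:lim}
yields
\[
\frac12\left(\frac{v_-(y)}{v_-(\infty)}+\frac{v_+(y)}{v_+(\infty)}\right)\leq1\qquad\text{for all }y>0 .
\]
The product of the two ratios is at least $1$, as $v_+v_-$ is nonincreasing. By the inequality between
the arithmetic and the geometric mean, both ratios equal $1$. Thus $v_\pm\equiv1$. Every sequence has a
regular subsequence, and so every sequence is regular.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemmas~\ref{l:long} and~\ref{l:main}, each of (i), (ii) and (iii) implies (v).

Assume (v), and put $n=n(t)=\lfloor1/\Phi(1/t)\rfloor$. Then
$Ee^{-\theta T_n/t}=(1-\Phi(\theta/t))^n\to\exp(-\theta^\alpha)$. Any subsequential limit of
$(S_n/a_n,T_n/t)$ is infinitely divisible. Its first coordinate is Gaussian and its second has no
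Gaussian part, so the two are independent. By (F2),
\[
\big(S_{\lfloor n\cdot\rfloor}/a_n,\ T_{\lfloor n\cdot\rfloor}/t\big)\cid(B,\Theta),
\]
where $\Theta$ is an $\alpha$--stable subordinator independent of $B$, with $\Theta_u=u$ if $\alpha=1$.
Along any sequence $t\to\infty$, we may assume by Skorohod's representation that the convergence is
almost sure.

Let $\cZ$ be the zero set of $B$. Almost surely, $B$ takes both signs in every neighbourhood of every
point of $\cZ$. Hence the sets $\{0\}\cup\{j/n:\sigma(S_j)\neq\sigma(S_{j-1})\}$ converge to $\cZ$. By
independence, $\Theta$ is a.s.\ continuous at every point of $\cZ$. As $\Theta_u\to\infty$, it follows
that $\cC/t\to\Theta(\cZ)$. This set is the closed range of the composition of $\Theta$ with the inverse
local time of $B$, which is a $\gamma$--stable subordinator. So (iv) holds.

Almost surely $1\notin\cR_\gamma$, so (iv) implies that $(\cC/t)\cap[0,1]$ converges in distribution for
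the Hausdorff metric. The maximum of a compact set containing $0$, and the ranked lengths of its gaps, are
continuous for this metric. This gives (i), (ii), (iii) and the Poisson--Dirichlet limit.

Finally let $\alpha=1$. Then (iii) implies (vi) by bounded convergence. If (vi) holds, then
$\liminf_{\lambda\to0}\lambda Eg(e_\lambda)\geq1/2$ by Fatou's lemma. By Theorem~\ref{t:ineq},
\eqref{e:hyp} and \eqref{e:con} hold along every sequence $\lambda_k\to0$, and (v) follows as in Step~1
of Lemma~\ref{l:main}.
\end{proof}

\begin{remark}
In \cite{BS,CH} an excursion is also ended by a visit to $0$. Theorem~\ref{t:main} remains true if all
times of arrival at $0$ and departure from $0$ are added to $\cC$. The proofs of sufficiency and of
Lemma~\ref{l:long} are unchanged. The enlarged set can meet a window which $\cC$ misses only if the
maximum of $Z$ over that window equals $0$. As the increments over the window are independent of $U$, the
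function $H$ increases by at most $\sup_xP(U=x)$.

This bound tends to $0$ with $\lambda$, unless $X=0$ a.s., in which case all of (i)--(vi) fail. Indeed,
for $\lambda\leq1$ we have $\nu\geq E[e^{-Y};X\in\cdot\,]/\Phi(\lambda)$. So $A_u$ has an independent
summand which is a fixed nonzero compound Poisson process at time $u/\Phi(\lambda)$, and the largest atom
of that summand tends to $0$. It also follows that the time spent at $0$ before $t$ is $o(t)$ in
probability, so it does not matter whether sojourns at $0$ are counted as excursions.
\end{remark}

\subsection{Symmetric jumps}

Theorem~\ref{t:ineq} concerns one expectation at an exponential time. For symmetric jumps the
extremality holds path by path. The argument rests on the link between reflections and ladder epochs which
is familiar for reflected random walks, see Peign\'e and Woess~\cite{PW}, and on the Sparre Andersen
theorem, for which see Artuso et al.~\cite{ACDK} in the setting of a CTRW.

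\begin{thm}
Suppose that $(X,Y)\eind(-X,Y)$. On an extended probability space there is a renewal set $\cR\supseteq
\cC$ whose interarrival times have Laplace transform $1-\sqrt{\Phi}$. If $\Phi$ is regularly varying at
$0$ with index $\alpha\in(0,1]$, then
\[
\liminf_{t\to\infty}\frac{EV_1(t)}t\geq EV_1^{\alpha/2},
\]
and $EV_1(t)/t\to EV_1^{\alpha/2}$ if and only if $S_n/a_n\cid B_1$ for some constants $a_n>0$.
\end{thm}

\begin{proof}
Put $\tilde X_n=\sigma(S_{n-1})X_n$ and $\tilde S_n=\tilde X_1+\dots+\tilde X_n$. By symmetry, the pairs
$(\tilde X_n,Y_n)$ are iid copies of $(X,Y)$. Let $T_m<T_n$ be consecutive points of $\cC$. For
$m\leq j\leq n$ we have $\sigma(S_m)S_j=|S_m|+\tilde S_j-\tilde S_m$, and hence $\tilde S_n<\tilde S_j$
for $m\leq j<n$. By induction, every change of sign of $(S_n)$ occurs at a strict descending ladder epoch
of $(\tilde S_n)$.

To remove ties, take an independent standard Gaussian random walk $(G_n)$ and order the pairs
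$(\tilde S_n,G_n)$ lexicographically. Let $\cR$ consist of $0$ and the times $T_n$ at the descending
ladder epochs of this walk. Then $\cR\supseteq\cC$. The factorization $\kappa_+\kappa_-=\Phi$ follows
from time reversal alone, so it is valid for the lexicographic order. By symmetry and the absence of ties
the two factors are equal, so both are $\sqrt\Phi$.

Let $V_1^{\cR}(t)$ be the analogue of $V_1(t)$ for $\cR$, so that $V_1^{\cR}(t)\leq V_1(t)$. If
$\sqrt\Phi$ is regularly varying with index $\alpha/2$, then $V_1^{\cR}(t)/t\cid V_1^{\alpha/2}$ by
\cite{Lam,Bas}. This gives the lower bound. If $EV_1(t)/t\to EV_1^{\alpha/2}$, then
$(V_1(t)-V_1^{\cR}(t))/t\to0$ in $L^1$, so (ii) of Theorem~\ref{t:main} holds. Conversely, (ii) implies
convergence of the means. The last claim is thus the equivalence of (ii) and (v).
\end{proof}

For $\alpha=1$ the constant is $EV_1^{1/2}=0.6265\ldots$, see \cite{PY,SV}. It is the limiting mean
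proportion of the longest record age for every symmetric continuous jump law. For the longest excursion
of a symmetric random walk it is a lower bound, and it is the limit exactly in the domain of attraction
of the normal law.

\end{document}
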